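\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*, label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\nat{\mathbb N}
\newcommand\ganz{\mathbb Z}
\newcommand\pol{\mathcal P}
\newcommand\conv{\mathrm{Conv}}
\newcommand\cone{\mathrm{Cone}}
\newcommand\alt{\mathrm{ht}}
\newcommand\smeno{\smallsetminus}
\newcommand\wt{\widetilde}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}

\title[Triangulations of root polytopes]{Triangulations of root polytopes:\\ a short case-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pol$ be the convex hull of an irreducible crystallographic root system. Cellini proved that the maximal reduced sets of roots in a standard parabolic facet of $\pol$ triangulate that facet, and that they are all bases of the same root lattice. Her proof examines the root types one at a time. We give a short elementary proof of both results. It uses no classification, does not distinguish long roots from short ones, and applies to every proper face of $\pol$.
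\end{abstract}

\maketitle

\section{Introduction}

Fix an irreducible crystallographic root system $\Phi$ spanning a Euclidean space $\mathrm E$, with positive system $\Phi^+$, simple system $\Pi$, and highest root $\theta$. The \emph{root polytope} of $\Phi$ is its convex hull $\pol=\conv(\Phi)$.

Cellini and Marietti \cite{CM1} showed that the Weyl group orbits of faces of $\pol$ are represented by the \emph{standard parabolic faces} (see Subsection~\ref{faces}). In \cite{CM2} they triangulated the standard parabolic facets in types $\mathrm A$ and $\mathrm C$. Triangulations of the boundary of $\pol$ in types $\mathrm A$, $\mathrm C$, $\mathrm D$ are given in coordinates in \cite{Ard}; for the convex hull of $\Phi^+\cup\{0\}$ in the classical types, see \cite{GGP,OH}. Cellini \cite{C} then found a single construction that works in all types. The aim of this paper is to give a simpler proof of her results, which we now state.

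For $\be_1,\be_2\in\Phi$, write $\be_1\lesssim\be_2$ if there are roots $\ga_1,\ga_2$, possibly equal, such that
\[
\be_1+\be_2=\ga_1+\ga_2\qquad\text{and}\qquad \be_1<\ga_i<\be_2\quad(i=1,2)
\]
in the standard partial order. Then $\{\ga_1,\ga_2\}$ is called a \emph{middle pair} of $\{\be_1,\be_2\}$. A set of roots is \emph{reduced} if it contains no $\be_1,\be_2$ with $\be_1\lesssim\be_2$. On $\Phi^+$ these are the definitions of \cite{C}. For a face $F$ of $\pol$, put
\[
I_F=F\cap\Phi,\qquad
\mathcal T_F=\{\conv(R)\mid R\text{ is a maximal reduced subset of }I_F\}.
\]

\begin{thm}[Cellini]\label{main1}
If $F$ is a standard parabolic facet of $\pol$, then $\mathcal T_F$ is a triangulation of $F$.
\end{thm}

For $\al\in\Pi$, let $\Phi_\al$ be the subsystem generated by $\Pi\smeno\{\al\}$, let $\wt\Phi_\al$ be the one generated by $\{-\theta\}\cup(\Pi\smeno\{\al\})$, and set $I_\al=(\wt\Phi_\al\cap\Phi^+)\smeno\Phi_\al$. By \cite{CM1}, the sets $I_F$ occurring in Theorem~\ref{main1} are the sets $I_\al$ with $\wt\Phi_\al$ irreducible.

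\begin{thm}[Cellini]\label{main2}
If $\wt\Phi_\al$ is irreducible, then every maximal reduced subset of $I_\al$ is a $\ganz$-basis of the root lattice of $\wt\Phi_\al$. Consequently, the simplices that triangulate the corresponding facet have equal volumes.
\end{thm}

The proof in \cite{C}, the only earlier one that we know, first passes to abelian nilradicals and analyzes the root lengths that can occur in a relation $\be_1+\be_2=\ga_1+\ga_2$. It then argues by induction on the rank, using a ``triangulation order'' and a family of separating hyperplanes. These are constructed separately for each of the seven kinds of abelian nilradical.

We need none of these steps. We deduce both theorems from one fact, valid for every proper face $F$ (Theorem~\ref{unique}):
\begin{quote}
\emph{a sum of roots of $F$ can be written in exactly one way as a sum of roots of $F$ with reduced support.}
\end{quote}
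Replacing a pair of summands by a middle pair lowers the sum of the squared heights, and this gives existence. Uniqueness follows from two short lemmas on scalar products, Lemmas~\ref{exchange} and~\ref{overlap}.

The general scheme is classical. The uniqueness argument is that of Newman's diamond lemma \cite{N}, and the passage from normal forms to triangulations is the one familiar from Gr\"obner bases of toric ideals \cite[Chapters 8 and 14]{St}. Transferring a root from one summand to another, as we do in Lemma~\ref{exchange}, is the ``root move'' that Gashi and Schedler \cite{GS} use for another family of polytopes. Lemma~\ref{three} and Proposition~\ref{crossing} are versions of Propositions 2.1 and 4.3 of \cite{C}, and the substitution of a middle pair appears in the proof of Lemma 6.1 there. The main new ingredient is Lemma~\ref{overlap}. Apart from textbook facts, everything we use is proved below.

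\section{Preliminaries}

\subsection{Basic notation}
For $x\in\mathrm E$ we write $x=\sum_{\al\in\Pi}c_\al(x)\al$ and $\alt(x)=\sum_{\al\in\Pi}c_\al(x)$, and we put $m_\al=c_\al(\theta)$. For $S\subseteq\Phi$, we denote by $\ganz S$, $\nat S$, and $\cone(S)$ the sets of linear combinations of $S$ with integer, nonnegative integer, and nonnegative real coefficients. The standard partial order is given by $x\le y$ if $y-x\in\nat\Pi$. In particular, two vectors that differ by a root are comparable.

\subsection{A basic lemma on roots}
Put $\Phi_0=\Phi\cup\{0\}$. We recall from \cite[\S 9.4]{Hu} that, for $u,v\in\Phi$,
\begin{equation}\label{obtuse}
(u,v)<0\quad\Longrightarrow\quad u+v\in\Phi_0 .
\end{equation}

\begin{lem}\label{three}
Suppose that $u$, $v$, $w$, and $u+v+w$ are roots and that $v+w\ne0$. Then $u+v\in\Phi_0$ or $u+w\in\Phi_0$.
\end{lem}

\begin{proof}
Let $z=-(u+v+w)$. If neither $u+v=-(z+w)$ nor $u+w=-(z+v)$ lies in $\Phi_0$, then $(u,v)$, $(z,w)$, $(u,w)$, $(z,v)$ are nonnegative by \eqref{obtuse}. But their sum is $(u+z,v+w)=-|v+w|^2<0$.
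\end{proof}

\subsection{The faces of the root polytope}\label{faces}
Let $F$ be a nonempty proper face of $\pol$ and let $I=I_F$, so that $F=\conv(I)$. Since $0$ is an interior point of $\pol$, there is a linear form $\ell$ such that
\[
\ell\le1\ \text{ on }\Phi_0,\qquad I=\{\be\in\Phi_0\mid \ell(\be)=1\}.
\]
Evaluating $\ell$, we obtain the following for all $\be,\be',\ga\in I$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\be+\be'\notin\Phi_0$. Hence $(\be,\be')\ge0$, by \eqref{obtuse}.
\item If $\be+\be'-\ga\in\Phi_0$, then $\be+\be'-\ga\in I$.
\item Every middle pair of $\{\be,\be'\}$ is contained in $I$.
\end{enumerate}

The standard parabolic faces are the faces $F_\al=\{x\in\pol\mid c_\al(x)=m_\al\}$, for $\al\in\Pi$, and their intersections. The next lemma is known \cite{CM1,Ch}. We use it only to identify the lattice in Theorem~\ref{main2}.

\begin{lem}\label{lattice}
If $\wt\Phi_\al$ is irreducible, then $I_\al=F_\al\cap\Phi$, and $\ganz I_\al$ is the root lattice of~$\wt\Phi_\al$.
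\end{lem}

\begin{proof}
The set $S=\{-\theta\}\cup(\Pi\smeno\{\al\})$ is a basis of $\mathrm E$. A root $\be$ lies in $\ganz S$ if and only if $c_\al(\be)\in\{0,\pm m_\al\}$, and then $\be\in\pm\nat S$, because $\theta$ is the highest root. So $S$ is a simple system of the root system $\Phi\cap\ganz S$, which therefore equals $\wt\Phi_\al$. Since $\Phi_\al$ consists of the roots with $c_\al=0$, we get $I_\al=F_\al\cap\Phi$.

Let $\al'\in\Pi\smeno\{\al\}$. By irreducibility there is a path $-\theta,\al_1,\dots,\al_s=\al'$ in the Dynkin diagram of $S$. By \eqref{obtuse} and induction on $j$, the vectors $\theta-\al_1-\dots-\al_j$, for $0\le j\le s$, are roots, so they lie in $I_\al$. Thus $\theta,\al'\in\ganz I_\al$, and $\ganz I_\al=\ganz S$.
\end{proof}

\section{Crossing pairs}

From now on $F$ is an arbitrary nonempty proper face, and $I$, $\ell$ are as in Subsection~\ref{faces}. By a \emph{multiset} we mean a finite multiset of elements of $I$, and by a \emph{pair} a multiset of size two. A multiset with sum $x$ has size $\ell(x)$. Two multisets \emph{meet} if some root belongs to both; otherwise they are \emph{disjoint}. As in \cite{C}, two different pairs with the same sum are called \emph{crossing pairs}. Crossing pairs are necessarily disjoint.

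\begin{pro}\label{crossing}
Let $\{\be_1,\be_2\}$ and $\{\ga_1,\ga_2\}$ be crossing pairs. Then:
\begin{enumerate}
\item $\be_i-\ga_j\in\Phi$ and $(\be_i,\ga_j)>0$, for all $i,j$;
\item one of the two pairs is a middle pair of the other.
\end{enumerate}
\end{pro}

\begin{proof}
(1) By symmetry we may take $i=j=1$. Apply Lemma~\ref{three} with $u=\be_1$, $v=\be_2$, $w=-\ga_1$. By (F1) and disjointness, it shows that $\be_1-\ga_1$ is a root. If $(\be_1,\ga_1)=0$, the reflection in $\ga_1$ sends this root to $\be_1+\ga_1$, contrary to (F1). Hence $(\be_1,\ga_1)>0$.

(2) Consider the roots $\ga_1-\be_1=\be_2-\ga_2$ and $\ga_2-\be_1=\be_2-\ga_1$. If they have the same sign, then $\ga_1,\ga_2$ lie strictly between $\be_1$ and $\be_2$. Otherwise $\be_1,\be_2$ lie strictly between $\ga_1$ and $\ga_2$.
\end{proof}

\begin{defi}
A \emph{contraction} of a multiset $M$ is a multiset obtained from $M$ by replacing two members $\be_1\lesssim\be_2$ with a middle pair $\{\ga_1,\ga_2\}$ of $\{\be_1,\be_2\}$. A \emph{descendant} of $M$ is the result of zero or more successive contractions. We call $M$ \emph{reduced} if its support is reduced, that is, if $M$ has no contraction.
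\end{defi}

Contractions preserve the sum, and they stay inside $I$ by (F3). They lower the \emph{energy} $\sum_{\be\in M}\alt(\be)^2\in\nat$, since $\be_1+\be_2=\ga_1+\ga_2$ gives
\begin{equation}\label{energy}
\alt(\be_1)^2+\alt(\be_2)^2-\alt(\ga_1)^2-\alt(\ga_2)^2
=2\,\alt(\ga_1-\be_1)\,\alt(\ga_2-\be_1)>0 .
\end{equation}
Therefore every multiset has a reduced descendant.

The next lemma says that two multisets with the same sum can be made to meet by changing a single pair.

\begin{lem}\label{exchange}
Let $B$ and $C$ be disjoint nonempty multisets with the same sum. Up to interchanging $B$ and $C$, there are a pair $\{\be,\be'\}\subseteq B$ and a root $\ga\in C$ such that $\be+\be'-\ga\in I$.
\end{lem}

\begin{proof}
The common sum $x$ has $\ell(x)>0$, so $(x,x)>0$. Hence $(\be,\ga)>0$ for some $\be\in B$ and $\ga\in C$, and $r=\be-\ga$ is a root by \eqref{obtuse}. Let $B'$ and $C'$ be obtained from $B$ and $C$ by deleting one copy of $\be$ and of $\ga$, respectively. Then
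\[
\sum_{\be'\in B'}(r,\be')+\sum_{\ga'\in C'}(-r,\ga')=(r,x-\be)-(r,x-\ga)=-|r|^2<0 .
\]
So one of the terms on the left is negative. Interchanging $B$ and $C$ replaces $r$ by $-r$, so we may assume that $(r,\be')<0$ for some $\be'\in B'$. Then $\be+\be'-\ga=r+\be'\in I$, by \eqref{obtuse} and (F2).
\end{proof}

We now compare two contractions performed on overlapping pairs.

\begin{lem}\label{overlap}
Let $\de,\be,\ga\in I$. Let $\{\be_1,\be_2\}$ be a middle pair of $\{\de,\be\}$, and let $\{\ga_1,\ga_2\}$ be a middle pair of $\{\de,\ga\}$. If the multisets
\[
B=\{\be_1,\be_2,\ga\}\qquad\text{and}\qquad C=\{\ga_1,\ga_2,\be\}
\]
are disjoint, then one of them has a contraction that meets the other.
\end{lem}

\begin{proof}
By symmetry we may assume that $|\alt(\be-\de)|\le|\alt(\ga-\de)|$. Replacing $\Phi^+$ by $-\Phi^+$ reverses the order and leaves middle pairs unchanged, so we may also assume that $\de<\ga$. Then
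\begin{equation}\label{top}
\alt(\eta)\le\alt(\ga)\qquad\text{for all }\eta\in C .
\end{equation}

By (F1) and Proposition~\ref{crossing}(1), we have $(\be_i,\ga_1+\ga_2)=(\be_i,\de+\ga)\ge(\be_i,\de)>0$, and likewise $(\be_1+\be_2,\ga_j)>0$. Thus the nonnegative $2\times2$ matrix with entries $(\be_i,\ga_j)$ has no zero row and no zero column. So one of its two diagonals has both entries positive. After renumbering $\ga_1,\ga_2$ if necessary, $\ga_1-\be_1$ and $\ga_2-\be_2$ are therefore roots. Their sum $\ga-\be$ has nonnegative height by \eqref{top}, so at least one of them, say $\ga_1-\be_1$, is positive.

We can now write $C=\{\eta_1,\eta_2,\eta_3\}$ in such a way that $\eta_1-\be_1$ and $\eta_2-\be_2$ are both positive roots. Take $\eta_1=\ga_1$. If $\be<\de$, then $\be_2<\de<\ga_2$, and we take $\eta_2=\ga_2$. If $\de<\be$, then $\be-\be_2$ is a positive root by Proposition~\ref{crossing}(1), and we take $\eta_2=\be$.

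Since $B$ and $C$ have the same sum,
\[
\ga+(\be_1-\eta_1)+(\be_2-\eta_2)=\eta_3 .
\]
The two roots in parentheses are negative, so their sum is nonzero. By Lemma~\ref{three} and (F2), there is $i\in\{1,2\}$ such that $\zeta=\ga+\be_i-\eta_i\in I$. As $\eta_i\notin B$, the pairs $\{\be_i,\ga\}$ and $\{\eta_i,\zeta\}$ are crossing. If the first were a middle pair of the second, then $\be_i<\eta_i$ would force $\ga<\eta_i$, contrary to \eqref{top}. By Proposition~\ref{crossing}(2), the second is a middle pair of the first. Hence $B$ has a contraction containing $\eta_i\in C$.
\end{proof}

\section{Reduced decompositions}

\begin{thm}\label{unique}
Each $x\in\nat I$ is the sum of exactly one reduced multiset.
\end{thm}

\begin{proof}
Existence holds because every multiset has a reduced descendant. We prove uniqueness by induction on $k=\ell(x)$. It is trivial for $k\le1$, and for $k=2$ it follows from Proposition~\ref{crossing}(2). Let $k\ge3$. We first note that
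\begin{equation}\label{meet}
\text{two multisets with sum $x$ that meet have a common descendant.}
\end{equation}
Indeed, set aside one common member. By induction, the two remaining multisets have the same reduced descendant.

\smallskip
\noindent\emph{Step 1. Each multiset with sum $x$ has only one reduced descendant.}

Let $M$ be a counterexample of least energy. Then $M$ has contractions $M_1$, $M_2$ leading to different reduced descendants. By minimality, each $M_i$ has only one reduced descendant, so $M_1$ and $M_2$ have no common descendant. By \eqref{meet}, no descendant of $M_1$ meets a descendant of $M_2$.

List the $k$ members of $M$, and consider the two pairs of positions at which the contractions take place. These pairs cover all positions, because $M_1$ and $M_2$ are disjoint. They overlap, because otherwise performing both contractions would give a common descendant. Hence $k=3$ and the pairs share exactly one position. By Lemma~\ref{overlap}, one of $M_1$, $M_2$ has a contraction meeting the other. This is a contradiction.

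\smallskip
\noindent\emph{Step 2. Any two reduced multisets $B$, $C$ with sum $x$ are equal.}

A reduced multiset is its own only descendant. So if $B$ and $C$ meet, they are equal by \eqref{meet}. If they are disjoint, take $\be,\be',\ga$ as in Lemma~\ref{exchange}, and let $M$ be obtained from $B$ by replacing $\{\be,\be'\}$ with $\{\ga,\be+\be'-\ga\}$. These pairs are crossing and $B$ is reduced, so $B$ is a contraction of $M$, by Proposition~\ref{crossing}(2). On the other hand, $M$ meets $C$, so $C$ is a descendant of $M$ by \eqref{meet}. This contradicts Step~1.
\end{proof}

\section{Triangulations of the faces}

We first extend Theorem~\ref{unique} to real coefficients. An \emph{expression} of $x\in\cone(I)$ is a family $t=(t_\be)_{\be\in I}$ of nonnegative real numbers such that $x=\sum t_\be\be$.

\begin{pro}\label{real}
Each $x\in\cone(I)$ has exactly one expression with reduced support. It is the unique expression of $x$ that minimizes $\sum t_\be\,\alt(\be)^2$.
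\end{pro}

\begin{proof}
The expressions of $x$ satisfy $\sum t_\be=\ell(x)$. So they form a compact set, and the minimum is attained. Suppose that the support of an expression contains $\be_1\lesssim\be_2$, with middle pair $\{\ga_1,\ga_2\}$. Replacing $\varepsilon\be_1+\varepsilon\be_2$ by $\varepsilon\ga_1+\varepsilon\ga_2$, for small $\varepsilon>0$, gives a smaller value by \eqref{energy}. So every minimizer has reduced support.

It remains to prove uniqueness. Fix reduced sets $R_1,R_2\subseteq I$. Consider the pairs $(s,t)$ of nonnegative families, supported in $R_1$ and $R_2$ respectively, such that $\sum s_\be\be=\sum t_\be\be$. They form a polyhedral cone, which is rational because the roots have integer coordinates in the basis $\Pi$. This cone is thus generated by its integer points. By Theorem~\ref{unique}, $s=t$ at every integer point. Hence $s=t$ on the whole cone.
\end{proof}

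\begin{thm}\label{general}
For every nonempty proper face $F$ of $\pol$:
\begin{enumerate}
\item each maximal reduced subset of $I=I_F$ is a $\ganz$-basis of $\ganz I$;
\item $\mathcal T_F$ is a triangulation of $F$, and its members have equal volumes.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $R\subseteq I$ be maximal reduced. The positive and negative parts of a linear relation on $R$ are expressions of one vector, both with reduced support. They are equal by Proposition~\ref{real}, hence zero. So $R$ is linearly independent.

Let $\ga\in I$ and $\sigma=\sum_{\be\in R}\be$. For each $N\in\nat$, Theorem~\ref{unique} gives a maximal reduced $R'\subseteq I$ such that $\ga+N\sigma\in\nat R'$. Fix an $R'$ that occurs for infinitely many $N$. Dividing by $N$ and passing to the limit, we get $\sigma\in\cone(R')$. By Proposition~\ref{real}, $R\subseteq R'$, so $R=R'$ by maximality. Thus $\ga+N\sigma\in\nat R$ for some $N$, and $\ga\in\ganz R$.

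(2) By (1), the members of $\mathcal T_F$ are simplices of dimension $\dim F$. Every expression of a point of $F$ is a convex combination, since $\ell=1$ on $F$. So the existence part of Proposition~\ref{real} says that $\mathcal T_F$ covers $F$. The uniqueness part gives
\begin{equation}\label{inter}
\conv(R_1)\cap\conv(R_2)=\conv(R_1\cap R_2)
\end{equation}
for all reduced $R_1,R_2\subseteq I$, so any two of the simplices intersect in a common face. Finally, by (1), the pyramids with apex $0$ over the members of $\mathcal T_F$ have the same volume. They also have the same altitude, so their bases have equal volumes.
\end{proof}

Theorem~\ref{main1} is a special case of Theorem~\ref{general}. Theorem~\ref{main2} is the case $F=F_\al$, by Lemma~\ref{lattice}.

\section{Concluding remarks}

The proof yields somewhat more than Theorems~\ref{main1} and~\ref{main2}. The last assertion of Proposition~\ref{real} says that $\mathcal T_F$ is the regular triangulation obtained by lifting each root $\be\in I_F$ to height $\alt(\be)^2$. It is also flag, since being reduced is a condition on pairs. Moreover, Theorem~\ref{general} gives $\cone(I_F)\cap\ganz I_F=\nat I_F$. This is the normality of the faces of $\pol$, which Chiriv\`\i\ \cite{Ch} obtained with the help of case by case computations.

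Since $F$ need not be standard parabolic, we can triangulate the whole boundary of $\pol$ without transporting triangulations by the Weyl group. Indeed, let $R_1$ and $R_2$ be reduced sets of roots lying in proper faces $F_1$ and $F_2$, and let $G=F_1\cap F_2$. As $G$ is a face of $\pol$, we have $\conv(R_i)\cap G=\conv(R_i\cap G)$. So \eqref{inter} for $R_1\cap G$ and $R_2\cap G$ implies \eqref{inter} for $R_1$ and $R_2$. Hence the triangulations $\mathcal T_F$ of all the facets fit together into a triangulation of $\partial\pol$, which depends only on $\Phi^+$.

\end{document}
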